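\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\top}
\newcommand{\hx}{\widehat x}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\smin}{\sigma_{\min}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[1]{\langle#1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}


\begin{document}
\title[The error of nonlinear least squares]{The exact order of the error of nonlinear least squares for phase retrieval}
\author{Claude}
\date{Autonomous unpublished manuscript}

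\begin{abstract}
Let $y=\abs{Ax_0}+\eta$, where $A$ is a real $m\times d$ Gaussian matrix and $\eta$ is an arbitrary noise vector with mean $\bar\eta$. Huang and Xu proved that the minimizers of $\norm{\abs{Ax}-y}_2$ have error $O(\norm\eta_2/\sqrt m)$ when $m\gtrsim d$. We show that for every $m>d$ the error is at most a constant times
\[
\abs{\bar\eta}+2^{m/(m-d)}\sqrt{\frac{d}{m(m-d)}}\,\norm\eta_2 .
\]
For every $\eta$, this order is attained at some signal by $\eta$ or by $-\eta$. We also find the best constant for adversarial noise, up to absolute factors, both at a fixed signal for all $m>d$ and uniformly over signals for all $m\ge 2d-1$. For $m\gtrsim d$ the upper bound extends to complex signals. For sparse signals we prove, in a stronger form, the conjecture of Huang and Xu on the parameter of the nonlinear Lasso.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Phase retrieval}
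Let $\F$ be $\R$ or $\C$, and let $d\ge2$. An unknown signal $x_0\in\F^d$ is observed through
\[
y=\abs{Ax_0}+\eta ,
\]
where the modulus is taken entrywise and $\eta\in\R^m$. The matrix $A\in\F^{m\times d}$ is \emph{Gaussian}, meaning that its entries are independent standard Gaussian variables over $\F$. We take $\F=\R$ unless stated otherwise. The nonlinear least squares estimator is any solution $\hx$ of
\begin{equation}\label{LS}
\min_{x\in\F^d}L(x),\qquad L(x):=\norm{\abs{Ax}-y}^2 .
\end{equation}
For sparse signals one uses the nonlinear Lasso, in one of the two forms
\begin{gather}
\min_{x\in\F^d}L(x)\quad\text{s.t.}\quad\norm x_1\le R,\label{CL}\\
\min_{x\in\F^d}L(x)+\lambda\norm x_1 .\label{PL}
\end{gather}
The error is measured by $\dist(x,x_0):=\min_{\alpha\in\F,\,\abs\alpha=1}\norm{x-\alpha x_0}$.

Throughout, $\norm\cdot$ is the Euclidean or operator norm, $\bar\eta:=m^{-1}\sum_i\eta_i$, and $v_\pm$ are the positive and negative parts of $v$. We write $\odot$ for the entrywise product and set $\sign0:=1$. The constants $c,C$ and those implicit in $\lesssim,\gtrsim,\asymp$ are positive and absolute. In a hypothesis, $\gtrsim$ refers to a sufficiently large constant.

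The main theorem of Huang and Xu \cite{HX} states that, for $m\gtrsim d$ and with high probability,
\begin{equation}\label{HX}
\dist(\hx,x_0)\lesssim\norm\eta/\sqrt m .
\end{equation}
They show that this is sharp for noise whose mean is comparable to $\norm\eta/\sqrt m$. We ask for the size of the error for general noise, and for every number of measurements at which recovery is possible.

\subsection{Algorithms for phase retrieval}
Problem \eqref{LS} is usually solved by alternating projections \cite{Fienup,GS} or by gradient methods \cite{TAF,RWF}, whose guarantees assume $m\gtrsim d$. At the other end of the range, lattice reduction recovers a real signal from $d+1$ measurements if the noise is exponentially small \cite{SZB}. Our results concern global minimizers, however they are computed.

\subsection{Our contributions}
For $m>d$ put
\[
k:=m-d,\qquad \Lambda:=2^{m/k}.
\]
If $m\le d$, even noiseless data fail to determine a nonzero signal. The following theorem therefore covers the whole range.

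\begin{theorem}\label{th:upper}
Let $m>d$, and fix $x_0\in\R^d$ and $\eta\in\R^m$. With probability at least $1-10^{-\min\{d,k\}}$, every solution of \eqref{LS} satisfies
\begin{equation}\label{main}
\dist(\hx,x_0)\lesssim\abs{\bar\eta}+\Lambda\sqrt{\frac d{mk}}\,\norm\eta .
\end{equation}
\end{theorem}

For $m\ge2d$ the right side has order $\abs{\bar\eta}+\sqrt d\,\norm\eta/m$. This is never larger in order than \eqref{HX}, and for centered noise it is smaller by a factor $\sqrt{d/m}$. The next theorem gives matching lower bounds.

\begin{theorem}\label{th:lower}
Let $m>d$ and fix $\eta\in\R^m$.
\begin{enumerate}
\item[(i)] Fix $x_0$ with $\norm{x_0}\ge(\norm{\eta_-}_1+d\norm{\eta_-}_\infty)/m$. With probability at least $0.9$, every solution of \eqref{LS} satisfies
\[
\dist(\hx,x_0)\gtrsim\abs{\bar\eta}+\frac{\sqrt d}m\norm\eta .
\]
\item[(ii)] If $\norm{\eta_+}\ge\norm{\eta_-}$, there is a deterministic $x_0$ such that, with probability at least $0.9$, every solution of \eqref{LS} satisfies
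\[
\dist(\hx,x_0)\gtrsim\abs{\bar\eta}+\Lambda\sqrt{\frac d{mk}}\,\norm\eta .
\]
\end{enumerate}
\end{theorem}

\begin{remark}\rm
Part (ii) always applies to $\eta$ or to $-\eta$. Thus, for every $m$, $d$ and $\eta$, \eqref{main} is the best bound that is independent of $x_0$ and even in $\eta$. For $m\ge2d$, part (i) shows that it is sharp for both signs and for each signal that is not too small. Some condition on the signal is needed, since $x_0=0$ and $\eta\le0$ give $\hx=0$.
\end{remark}

When $m/k$ is large, the signal in (ii) has norm $c\Lambda\norm\eta/\sqrt m$. A constant factor above this level, the exponential disappears from the error.

\begin{theorem}\label{th:snr}
Let $m>d$, and fix $x_0$ and $\eta$ with $\norm{x_0}\gtrsim\Lambda\norm\eta/\sqrt m$. With probability at least $0.9$, every solution of \eqref{LS} satisfies
\[
\dist(\hx,x_0)\lesssim\abs{\bar\eta}+\sqrt{\frac d{mk}}\,\norm\eta .
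\]
\end{theorem}

The proof of \eqref{HX} allows the noise and the signal to depend on $A$. We find the best constant in this setting too. Let $\Gamma(A,x_0)$ be the least $\Gamma$ such that $\dist(\hx,x_0)\le\Gamma\norm\eta$ for all $\eta\in\R^m$ and all solutions of \eqref{LS}. Put $\Gamma(A):=\sup_{x_0}\Gamma(A,x_0)$, which is infinite for $m<2d-1$ \cite{BCE}.

\begin{theorem}\label{th:worst}
\begin{enumerate}
\item[(i)] If $m>d$ and $x_0\neq0$ is fixed, then
\[
\Gamma(A,x_0)\asymp 2^{m/k}\,\frac{\sqrt m}{k}.
\]
\item[(ii)] If $m\ge2d-1$ and $\ell:=m-2d+2$, then
\[
\Gamma(A)\asymp\binom{2d-2}{d-1}^{1/\ell}\,\frac{\sqrt m}{\ell}.
\]
\end{enumerate}
The upper bounds hold with probability at least $1-10^{-k}$ and $1-10^{-\ell}$, respectively. Each lower bound holds with probability at least $0.9$.
\end{theorem}

In the range considered in \cite{HX}, the bound \eqref{main} holds for all signals at once and over both fields.

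\begin{theorem}\label{th:large}
Let $\F\in\{\R,\C\}$, $m\gtrsim d$ and $t\ge0$, and fix $\eta$. With probability at least $1-e^{-t}-2e^{-cm}$, for all $x_0\in\F^d$ every solution of \eqref{LS} satisfies
\[
\dist(\hx,x_0)\lesssim\abs{\bar\eta}+\frac{\sqrt{d+t}}m\norm\eta .
\]
\end{theorem}

Our last result concerns signals with at most $s$ nonzero entries, $1\le s\le d$.

\begin{theorem}\label{th:sparse}
Let $\F\in\{\R,\C\}$ and $m\gtrsim s\log(ed/s)$. Fix $\eta$ and an $s$-sparse $x_0\in\F^d$. Each of the following holds with probability at least $1-2e^{-cm}-d^{-2}$.
\begin{enumerate}
\item[(i)] Every solution of \eqref{CL} with $R=\norm{x_0}_1$ satisfies
\[
\dist(\hx,x_0)\lesssim\abs{\bar\eta}+\frac{\sqrt{s\log(ed/s)}}m\norm\eta .
\]
\item[(ii)] For a fixed positive $\lambda\gtrsim\norm\eta\sqrt{\log d}$, every solution of \eqref{PL} satisfies
\[
\dist(\hx,x_0)\lesssim\abs{\bar\eta}+\frac{\lambda\sqrt s}m .
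\]
\end{enumerate}
\end{theorem}

\subsection{Comparison to related works}
\subsubsection{Least squares}
With linear data $Ax_0+\eta$ and $k\ge2$, least squares has mean squared error $d\norm\eta^2/(m(k-1))$. By \eqref{main}, the loss of the signs costs an additive bias $\abs{\bar\eta}$ and a factor $\Lambda$. For $m\ge2d$, the gap between the two problems observed in \cite{HX} is due to the mean of the noise alone.

\subsubsection{Nonlinear least squares}
Xia and Xu \cite{XX} extended \eqref{HX} to complex sub-Gaussian measurements, and Zhong and Shen \cite{ZS} studied general constraints. For noise with $\norm\eta^2\lesssim m$ and $\abs{\sum_i\eta_i}\lesssim\sqrt{m\log m}$, the paper \cite{XX} gives a bound of order $\sqrt{d\log m/m}$ at signals of unit norm, and asks whether it is tight. Theorem \ref{th:large} improves this to $\sqrt{(d+\log m)/m}$, and to $\sqrt{d/m}$ when $\abs{\sum_i\eta_i}\lesssim\sqrt{dm}$. It also applies to their ensembles (Remark \ref{re:subg}). For random noise added to the squared moduli, see \cite{HLN,LM}.

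\subsubsection{Stability near the injectivity threshold}
Up to a factor $2$, $\Gamma(A)$ is the reciprocal of the lower Lipschitz constant of $x\mapsto\abs{Ax}$ studied in \cite{BW,BCMN}. For $\ell=1$, Shmalo \cite{Shmalo} proved that $\Gamma(A)=4^{d+o(d)}$, and H\"aggblom \cite{Hag} found the finer scale $\sqrt d\binom{2d-1}d$. Wen, H\"aggblom and Yang \cite{WHY} proved that $(\ell/d)\log\Gamma(A)\to\log4$ when $\ell\log d=o(d)$, for sub-Gaussian entries with bounded density. They credit the Gaussian case to Shmalo. For Gaussian entries, Theorem \ref{th:worst}(ii) replaces these asymptotics of the logarithm by the order of $\Gamma(A)$ itself, and removes the restriction on $\ell$. Its proof uses the union bound of \cite{BCMN} and builds on the second moment argument for hyperplane normals in \cite{Shmalo}. Those papers do not treat a fixed signal with $d<m<2d-1$.

\subsubsection{Lasso}
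In \cite{HX} the bound for \eqref{CL} is $\norm\eta/\sqrt m$. The bound for \eqref{PL} is $\lambda\sqrt s/m+\norm\eta/\sqrt m$, under the condition $\lambda\gtrsim\norm\eta_1+\norm\eta\sqrt{\log d}$. Huang and Xu conjectured that the term $\norm\eta_1$ can be dropped. Since $\abs{\bar\eta}\le\norm\eta/\sqrt m$, Theorem \ref{th:sparse}(ii) proves their conjecture.

\subsubsection{Vector balancing}
Solving \eqref{LS} amounts, roughly, to choosing $m$ signs so that $k$ linear forms are small. The scale $2^{-m/k}$ is familiar from the problem of balancing $m$ random vectors in $\R^k$ \cite{KKLO,TMR}. Here the weights contain an arbitrary noise vector, and one sign pattern is already a near solution. We handle this by comparison with a planted model, a device taken from random constraint satisfaction \cite{AC}.

\subsection{Organization}
Section 2 collects the probabilistic tools. The theorems are proved in Section 3, and Section 4 states the questions that remain.

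\section{Preliminaries}
\subsection{Gaussian width}
For bounded $T\subset\R^n$ let $w(T):=\E\sup_{v\in T}\abs{\ip{\gamma,v}}$, where $\gamma\sim N(0,I_n)$. We identify $\C^d$ with $\R^{2d}$. For $b\ge1$ put
\[
\omega(b):=w(\{h\in\F^d:\norm h\le1,\ \norm h_1\le b\}).
\]
This function is nondecreasing, and $\omega(ab)\le a\,\omega(b)$ for $a\ge1$. Moreover (see \cite{Ver}),
\begin{equation}\label{omega}
\sqrt{\log d}\lesssim\omega(b)\lesssim b\sqrt{\log d},\qquad\omega(\sqrt s)\lesssim\sqrt{s\log(ed/s)} .
\end{equation}
We use the tail form of Talagrand's comparison inequality.

\begin{lemma}[{\cite[Sections 8.5--8.6]{Ver}}]\label{le:chain}
Let $(X_v)_{v\in T\cup\{0\}}$ be a random process with $X_0=0$ and $\norm{X_v-X_{v'}}_{\psi_2}\le M\norm{v-v'}$. For $u\ge0$, with probability at least $1-2e^{-u^2}$,
\[
\sup_{v\in T}\abs{X_v}\lesssim M\big(w(T)+u\sup_{v\in T}\norm v\big).
\]
\end{lemma}

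\subsection{Gaussian matrices}
Let $\chi_n$ denote the norm of a standard Gaussian vector in $\R^n$. For $\epsilon,t>0$,
\begin{equation}\label{chi}
(c\min\{\epsilon,1\})^n\le\PP(\chi_n\le\epsilon\sqrt n)\le(2\epsilon)^n,\qquad\PP(\chi_n\ge\sqrt n+t)\le e^{-t^2/2}.
\end{equation}
We write $\smin(M):=\min_{\norm u=1}\norm{Mu}$, and $M^\dagger$ for the pseudoinverse.

\begin{lemma}\label{le:gauss}
Let $M$ be a real $N\times n$ Gaussian matrix with $j:=N-n+1\ge1$, and let $t>0$.
\begin{enumerate}
\item[(a)] With probability at least $1-2e^{-t^2/2}$, all singular values of $M$ are within $\sqrt n+t$ of $\sqrt N$.
\item[(b)] $\PP(\smin(M)\le t)\le(et\sqrt N/j)^j$.
\item[(c)] Conditionally on the range $W$ of $M$, for each $v\in W$ the variable $\norm{M^\dagger v}$ has the law of $\norm v/\chi_j$.
\end{enumerate}
\end{lemma}
Part (a) is in \cite{DS}. Part (b) is due to Chen and Dongarra \cite{CD}; see \cite[Proposition A.3]{HMT}, or \eqref{chi} when $n=1$. For (c), the factors in the polar decomposition $M=U(M^\T M)^{1/2}$ are independent. For a fixed unit vector $u$, the variable $u^\T(M^\T M)^{-1}u$ has the law of $\chi_j^{-2}$ \cite[Theorem 3.2.12]{Mui}. Condition on $U$ and take $u=U^\T v/\norm v$.

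\subsection{A lower Lipschitz bound}
Call $x$ \emph{aligned} with $x_0$ if $\ip{x,x_0}$ is real and nonnegative. Then $\dist(x,x_0)=\norm{x-x_0}$. Our three problems are invariant under a global phase, so their solutions may be taken aligned. Versions of the next lemma appear in \cite{VX,XX}.

\begin{lemma}\label{le:lip}
Let $\F\in\{\R,\C\}$. With probability at least $1-2e^{-cm}$, the inequality
\[
\norm{\abs{Ax}-\abs{Ax_0}}^2\ge cm\dist(x,x_0)^2
\]
holds
\begin{enumerate}
\item[(a)] for all $x,x_0\in\F^d$, if $m\gtrsim d$;
\item[(b)] for all aligned $x$ with $\norm{x-x_0}_1\le b\norm{x-x_0}$, if $x_0$ and $b\ge1$ are fixed and $m\gtrsim\omega(b)^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $x\ne x_0$ be aligned, and let $u,v$ be the unit vectors in the directions of $x-x_0$ and $x+x_0$. Then $\ip{u,v}$ is real and $\norm{x+x_0}\ge\max\{\norm{x-x_0},\norm{x_0}\}$. The function
\[
\psi(\alpha,\beta):=\frac{\abs{\operatorname{Re}(\bar\alpha\beta)}}{\abs\alpha+\abs\beta},\qquad\psi(0,0):=0,
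\]
is Lipschitz on $\F^2$. Writing a difference of moduli as the difference of their squares divided by their sum gives
\[
\big|\abs{(Ax)_i}-\abs{(Ax_0)_i}\big|\ge\norm{x-x_0}\,\psi((Au)_i,(Av)_i).
\]
Let $Y_{u,v}:=m^{-1}\sum_i\psi((Au)_i,(Av)_i)$. Its mean is a continuous positive function of $\ip{u,v}\in[-1,1]$, so it is at least $c$. The process $Y-\E Y$ satisfies the hypothesis of Lemma \ref{le:chain} with $M=C/\sqrt m$.

In case (a) the pairs $(u,v)$ form a set of width $O(\sqrt d)$. In case (b), $v$ is a combination of $u$ and a fixed unit vector with coefficients in $[0,2]$, so the width is $O(\omega(b))$. In both cases $\inf Y_{u,v}\ge c/2$ with the stated probability. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\section{Proof of the main results}
Put $D(x):=\abs{Ax}-\abs{Ax_0}$. Then
\begin{equation}\label{basic}
L(x)-L(x_0)=\norm{D(x)}^2-2\ip{\eta,D(x)} .
\end{equation}
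In particular, every solution of \eqref{LS} satisfies $\norm{D(\hx)}\le2\norm\eta$.

\subsection{Proofs of Theorems \ref{th:upper} and \ref{th:large}}
We first separate the noise term in \eqref{basic} into its mean and its fluctuation.

\begin{lemma}\label{le:mult}
Let $\F\in\{\R,\C\}$, and fix $\eta$ and $t\ge0$. With probability at least $1-e^{-t}$, for all $x,x_0\in\F^d$,
\[
\abs{\ip{\eta,\abs{Ax}-\abs{Ax_0}}}\le\big(m\abs{\bar\eta}+C\sqrt{d+t}\,\norm\eta\big)\dist(x,x_0).
\]
\end{lemma}
\begin{proof}
The function $x\mapsto\E\ip{\eta,\abs{Ax}}=m\bar\eta\,\E\abs{(Ax)_1}$ is $m\abs{\bar\eta}$-Lipschitz. It remains to bound the Lipschitz constant of $X(x):=\ip{\eta,\abs{Ax}}-\E\ip{\eta,\abs{Ax}}$.

Suppose first that $\F=\R$, and let $a_i$ be the rows of $A$. For almost every $x$,
\[
\ip{\nabla X(x),u}=\sum_i\eta_i\big(\sign(\ip{a_i,x})\ip{a_i,u}-\E[\sign(\ip{a_i,x})\ip{a_i,u}]\big).
\]
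Fix a unit vector $u$, and let $Y_u$ be the supremum over $x$ of the modulus of this sum. Put $p:=2d+t$ and $H:=\{i:\abs{\eta_i}>\norm\eta/\sqrt p\}$, so that $\#H\le p$. The indices in $H$ contribute at most $\norm\eta(\norm{(Au)_H}+\sqrt p)$, whose $L^p$ norm is $O(\sqrt p\norm\eta)$.

For the other indices we symmetrize and condition on $A$. Let $b:=(\eta_i\ip{a_i,u})_{i\notin H}$. Half-spaces through the origin have VC dimension $O(d)$. Hence, for $0<\epsilon\le1$, the vectors $(b_i\sign\ip{a_i,x})_{i\notin H}$ are covered by $(C/\epsilon)^{Cd}$ balls of radius $\epsilon\norm b$ \cite[Theorem 8.3.18]{Ver}. By Dudley's inequality \cite[Theorem 8.1.6]{Ver}, the supremum of the Rademacher sum has conditional $L^p$ norm $O(\sqrt p\norm b)$. By Bernstein's inequality,
\[
(\E\norm b^p)^{2/p}\lesssim\norm\eta^2+p\max_{i\notin H}\eta_i^2\lesssim\norm\eta^2 .
\]
Thus $\norm{Y_u}_{L^p}\lesssim\sqrt p\norm\eta$, and $Y_u\le C\sqrt p\norm\eta$ with probability at least $1-e^{-p}$. A union bound over a $\frac12$-net of the sphere, of size at most $5^d\le e^{2d}$, bounds $\norm{\nabla X}$ as required.

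For $\F=\C$ use $\abs\zeta=\frac14\int_0^{2\pi}\abs{\operatorname{Re}(e^{\mathrm i\phi}\zeta)}\,d\phi$. It gives $X(x)=\frac14\int_0^{2\pi}X_\R(e^{\mathrm i\phi}x)\,d\phi$, where $X_\R$ is the real process on $\R^{2d}$ associated with the map $x\mapsto\operatorname{Re}(Ax)$. The real case applies to $X_\R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:large}]
By \eqref{basic}, $\norm{D(\hx)}^2\le2\ip{\eta,D(\hx)}$. Apply Lemma \ref{le:lip}(a) on the left and Lemma \ref{le:mult} on the right.
\end{proof}

\begin{remark}\label{re:subg}\rm
The proof of Lemma \ref{le:mult} works for any i.i.d.\ isotropic sub-Gaussian rows. For the ensembles of \cite{XX}, Lemma \ref{le:lip}(a) is their uniform version of \eqref{HX} applied to $\eta=D(x)$. So Theorem \ref{th:large} holds for those ensembles, with constants depending on the distribution.
\end{remark}

We now set up the argument for small $m$. By rotation invariance take $x_0=re_1$ with $r\ge0$. Write $A=[g,B]$, where $g$ is the first column, and correspondingly $x=(x_1,x')$. Put
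\[
q:=m/k,\qquad\nu:=\norm\eta/\sqrt m,
\]
so that $\Lambda=2^q$ and $\Lambda^k=2^m$.

\begin{lemma}\label{le:union}
Let $b\in\R^m$ be a function of $g$. With probability at least $1-3\cdot100^{-k}$, all $x\in\R^d$ satisfy
\begin{equation}\label{perp}
\norm{x'}\le\dist(x,x_0)\lesssim\norm{x'}+\frac{\norm{D(x)}}{\sqrt m},\qquad
\norm{x'}\lesssim\Lambda\frac{\sqrt m}k\norm{\abs{Ax}-b}.
\end{equation}
\end{lemma}
\begin{proof}
We have $\dist(x,x_0)^2=(\abs{x_1}-r)^2+\norm{x'}^2$ and
\[
\big|\abs{x_1}-r\big|\,\norm g\le\norm{D(x)}+\norm{Bx'} .
\]
Outside an event of probability $2\cdot100^{-k}$, we have $\norm g\gtrsim\sqrt m$ and $\norm B\lesssim\sqrt m$. This proves the first assertion.

Condition on $g$. For each $\xi\in\{\pm1\}^m$ choose an $(m-2)\times m$ matrix $U_\xi$ with orthonormal rows that annihilates $g$ and $\xi\odot b$. Taking $\xi=\sign(Ax)$ gives
\[
\norm{\abs{Ax}-b}=\norm{Ax-\xi\odot b}\ge\smin(U_\xi B)\norm{x'} .
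\]
Each $U_\xi B$ is an $(m-2)\times(d-1)$ Gaussian matrix. By Lemma \ref{le:gauss}(b) with $j=k$, the event $\smin(U_\xi B)\le k/(100e\Lambda\sqrt m)$ has probability at most $100^{-k}2^{-m}$. Sum over $\xi$.
\end{proof}

With $b=\abs{Ax_0}$, the lemma gives, on one event and for all $\eta$,
\begin{equation}\label{adv}
\dist(\hx,x_0)\lesssim\Lambda\frac{\sqrt m}k\norm\eta .
\end{equation}
For fixed $\eta$ we must gain a further factor $\sqrt q$. The gain comes from the fact that most of the noise can be fitted.

Let $V$ be the range of $A$, let $\Pi$ be the orthogonal projection onto $V^\perp$, and let $P$ be the orthogonal projection onto $g^\perp$. For $\xi\in\{\pm1\}^m$ put
\[
z:=\sign(g)\odot y_+,\qquad z_\xi:=\xi\odot z,\qquad v_\xi:=Pz_\xi,\qquad\delta_\xi:=\norm{\Pi z_\xi}.
\]
The first three depend on $A$ only through $g$. Since $y_+-r\abs g=\max\{\eta,-r\abs g\}$,
\begin{equation}\label{zg}
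\norm{z-rg}\le\norm\eta=\nu\sqrt m .
\end{equation}

Given $g$, the space $V^\perp$ is a uniformly distributed $k$-dimensional subspace of $g^\perp$. After enlarging the probability space, we can write it as the range of $PG$, where $G$ is an $m\times k$ Gaussian matrix independent of $g$. Let $\Omega$ be the event that the singular values of $PG$ lie in $[0.8\sqrt m,2\sqrt m]$. For $q\ge400$, Lemma \ref{le:gauss}(a) gives $\PP(\Omega)\ge1-2e^{-cm}$. On $\Omega$,
\begin{equation}\label{delta}
\frac{\norm{G^\T v_\xi}}{2\sqrt m}\le\delta_\xi\le\frac{2\norm{G^\T v_\xi}}{\sqrt m}\qquad\text{for all }\xi .
\end{equation}
For the true sign pattern $\mathbf1=(1,\dots,1)$, \eqref{zg} gives $\norm{v_{\mathbf1}}\le\nu\sqrt m$. Hence, on $\Omega$ and outside an event of probability $100^{-k}$,
\begin{equation}\label{true}
\delta_{\mathbf1}\le C_1\nu\sqrt k .
\end{equation}

If $y\ge0$, then $\min L=\min_\xi\delta_\xi^2$. The next lemma deals with negative entries of $y$.

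\begin{lemma}\label{le:neg}
Let $q\ge400$, $r>0$ and $r\ge32\nu$. With probability at least $1-Ce^{-cm}$, every solution of \eqref{LS} satisfies
\[
\norm{\abs{A\hx}-y_+}\le2\min_\xi\delta_\xi .
\]
\end{lemma}
\begin{proof}
Let $J:=\{i:y_i<0\}$. Since $\PP(i\in J)\le\abs{\eta_i}/r$, we have $\E\,\#J\le m/32$. By Hoeffding's inequality, $\#J\le m/16$ with probability at least $1-e^{-cm}$. Given $g$, Lemma \ref{le:gauss}(a) shows that the rows of $PG$ indexed by $J$ form a matrix of norm at most $\sqrt{\#J}+\sqrt k+\sqrt m/20\le0.35\sqrt m$, with probability at least $1-2e^{-cm}$. On these events and $\Omega$, every $v\in V^\perp$ satisfies $\norm{v_{J^c}}\ge\norm v/2$.

The map $\Pi:\R^{J^c}\to V^\perp$ is the adjoint of $v\mapsto v_{J^c}$, so it has a right inverse of norm at most $2$. For each $\xi$ there is therefore a vector $u$ supported on $J^c$ with $\Pi u=\Pi z_\xi$ and $\norm u\le2\delta_\xi$. Then $z_\xi-u=Ax$ for some $x$, and $Ax$ vanishes on $J$. Now use the identity
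\[
L(x)=\norm{\abs{Ax}-y_+}^2+2\ip{y_-,\abs{Ax}}+\norm{y_-}^2 .
\]
Its middle term is zero at $x$ and nonnegative at $\hx$. Hence $\norm{\abs{A\hx}-y_+}\le\norm{\abs{Ax}-y_+}\le\norm u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:upper}]
If $m\ge C_0d$ for a large constant $C_0$, apply Theorem \ref{th:large} with $t=3d$. Otherwise $d\asymp m$, and it suffices to prove $\dist(\hx,x_0)\lesssim\Lambda\norm\eta/\sqrt k$ with probability at least $1-10^{-k}$. For $q$ below any fixed constant this is \eqref{adv}, so we may assume that $q$ is large.

Suppose that $r\le32\nu$. Outside an event of probability $2\cdot100^{-k}$, we have $\norm{A\hx}\le r\norm g+2\norm\eta\lesssim\norm\eta$ and $\smin(A)\gtrsim k/\sqrt m$. Then
\[
\dist(\hx,x_0)\le\norm\hx+r\lesssim\sqrt q\,\norm\eta/\sqrt k\le\Lambda\norm\eta/\sqrt k .
\]

Suppose that $r>32\nu$. Lemma \ref{le:neg} and \eqref{true} give $\norm{\abs{A\hx}-y_+}\lesssim\nu\sqrt k$. Lemma \ref{le:union} with $b=y_+$ then gives the claim. The probability of failure is at most $4\cdot100^{-k}+Ce^{-cqk}\le10^{-k}$.
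\end{proof}

\subsection{Proof of Theorem \ref{th:lower}}
From now on, an event is called \emph{likely} if the constants in it are chosen so that it has probability at least $0.999$. We may assume that $\eta\ne0$.

\begin{proof}[Proof of Theorem \ref{th:lower}(i)]
Put $\tau:=\abs{\bar\eta}+\sqrt d\norm\eta/m$. We construct a point whose loss is at most $L(x_0)-cm\tau^2$. Let $u:=\sign(g)\odot\eta$ and $h=(h_1,h'):=\epsilon A^\T u/m$, where $\epsilon$ is a small constant. We have
\[
\norm{A^\T u}^2=\ip{\abs g,\eta}^2+\norm{B^\T u}^2 .
\]
Here $\ip{\abs g,\eta}$ has mean $\sqrt{2/\pi}\,m\bar\eta$ and variance at most $\norm\eta^2$, while $\norm{B^\T u}$ has the law of $\norm\eta\chi_{d-1}$. So it is likely that $\norm{A^\T u}\gtrsim m\tau$. For small $\epsilon$ it is likely that $\epsilon\norm A^2\le m$, and then
\[
\norm{Ah-u}^2\le\norm\eta^2-\epsilon\norm{A^\T u}^2/m\le L(x_0)-c\epsilon m\tau^2 .
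\]
Since $\norm{\eta_-}_1\le rm$, it is also likely that $h_1\ge-\epsilon\ip{\abs g,\eta_-}/m\ge-r/2$.

For real $a,b$ we have $(\abs a-b)^2\le(a-b)^2+4a_-b_-$. Take $a=\sign(g_i)(A(x_0+h))_i$ and $b=y_i\ge\eta_i$, and sum over $i$. This gives
\[
L(x_0+h)\le\norm{Ah-u}^2+4W,\qquad W:=\sum_i(\eta_i)_-\big(\abs{(Bh')_i}-r\abs{g_i}/2\big)_+ .
\]
If $\eta_-=0$, then $W=0$. Otherwise $r>0$, and $\E(a-r\abs{g_i}/2)_+\le2a^2/r$ for $a\ge0$. The vector $Bh'=\epsilon BB^\T u/m$ is independent of $\abs g$, and
\[
\E(BB^\T u)_i^2=(d^2-1)\eta_i^2+(d-1)\sum_{j\ne i}\eta_j^2\le d^2\eta_i^2+d\norm\eta^2 .
\]
Therefore
\[
\E W\le\frac{2\epsilon^2d\norm\eta^2}{m}\cdot\frac{d\norm{\eta_-}_\infty+\norm{\eta_-}_1}{rm}\le2\epsilon^2m\tau^2 .
\]
So it is likely that $W\le C\epsilon^2m\tau^2$. Fixing $\epsilon$ small enough, we obtain $L(x_0)-L(\hx)\gtrsim m\tau^2$. On the other hand, by \eqref{basic} and Lemma \ref{le:mult} it is likely that $L(x_0)-L(\hx)\lesssim m\tau\dist(\hx,x_0)$. The two estimates prove (i).
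\end{proof}

For (ii) we show that a wrong sign pattern fits the data better than the true one. Normalize $r=1$, and let $P_E$ be the orthogonal projection onto $E:=\operatorname{span}\{g,z\}$. Define the near patterns, the far patterns and the well-fitting patterns by
\begin{gather*}
\cN:=\{\xi:\norm{v_\xi}\le\sqrt m/(2q^2)\},\qquad
\cF:=\{\xi:\norm{P_Ez_\xi}\le4q^{-1/8}\sqrt m\},\\
\cM(t):=\{\xi:\delta_\xi\le t\sqrt k\}.
\end{gather*}
The sets $\cN$ and $\cF$ are determined by $g$, and $\cM(t)$ by $(g,V)$. From \eqref{delta} and \eqref{chi},
\begin{equation}\label{ball}
\PP\big(\Omega\cap\{\xi\in\cM(t)\}\mid g\big)\le\big(4t\sqrt m/\norm{v_\xi}\big)^k .
\end{equation}
Expected numbers of patterns below are taken in this sense, conditionally on $g$ and restricted to $\Omega$.

\begin{lemma}\label{le:signs}
There is an absolute constant $C_2$ with the following property. Let $K\ge1$, $r=1$ and $\nu\le K/\Lambda$, and let $q$ be sufficiently large in terms of $K$. Then with probability at least $0.98$:
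\begin{enumerate}
\item[(a)] $\#\cN\le e^{9k}$, and $\norm{v_\xi}\ge\sqrt m/2$ for all $\xi\in\cF$;
\item[(b)] $\cM(q/\Lambda)\subset\cN\cup\cF$;
\item[(c)] $\cM(C_2/\Lambda)\cap\cF\ne\emptyset$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $m\ge q$ is large, $\Omega$ is likely, and it is likely that
\[
0.99\sqrt m\le\norm g\le1.01\sqrt m,\qquad\norm g_4^4\le4m .
\]
Then $0.9\sqrt m\le\norm z\le1.1\sqrt m$ by \eqref{zg}. Also,
\[
\E\,\#\{S\subset\{1,\dots,m\}:\norm{g_S}^2\le m/q^4\}\le e^{m/q^2}\big(1+\E e^{-q^2g_1^2}\big)^m\le e^{k/q+k/\sqrt2}\le e^k .
\]
So it is likely that there are at most $1000e^k$ such sets. We fix a vector $g$ with these properties.

(a) Let $\xi\in\cN$. By \eqref{zg}, $\norm{(\xi-\beta\mathbf1)\odot g}\le\sqrt m/q^2$ for some $\beta\in\R$. On $S:=\{i:\xi_i\ne\sign\beta\}$ we have $\abs{\xi_i-\beta}\ge1$, so $\norm{g_S}\le\sqrt m/q^2$. Thus $\#\cN\le2000e^k\le e^{9k}$. The second assertion follows from $\norm{v_\xi}\ge\norm z-\norm{P_Ez_\xi}$.

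(b) Let $g^\circ$ be obtained from $g$ by setting to zero the entries of modulus greater than $q^{1/8}$. The bound on $\norm g_4$ gives $\norm{g-g^\circ}\le2q^{-1/8}\sqrt m$. For a unit vector $u$, Hoeffding's inequality shows that
\[
\abs{\ip{u,\xi\odot g^\circ}}\le q^{-1/8}\sqrt m
\]
for all but a fraction $2e^{-k\sqrt q/2}$ of the patterns. Apply this to an orthonormal basis of $E$ and use \eqref{zg}. It follows that at most $4\cdot2^me^{-k\sqrt q/2}$ patterns lie outside $\cF$. By \eqref{ball}, the expected size of $\cM(q/\Lambda)\setminus(\cN\cup\cF)$ is at most $4(8q^3e^{-\sqrt q/2})^k$. So (b) is likely.

(c) Put $\epsilon:=C_2/(6\Lambda)$, and let $Z(G)$ count the events
\[
\cE_\xi:=\{\norm{G^\T z_\xi}\le\epsilon\sqrt k\norm z\}
\]
that occur. Each has probability $p:=\PP(\chi_k\le\epsilon\sqrt k)$. By \eqref{chi}, an absolute choice of $C_2$ gives $2^mp\ge1000e^{9k}$.

Let $\widehat z:=z/\norm z$ and $\widehat g:=g/\norm g$. Let $\zeta\in\R^k$ be an independent standard Gaussian vector conditioned on $\norm\zeta\le\epsilon\sqrt k$. Then
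\[
G_1:=G-\widehat z\widehat z^\T G+\widehat z\zeta^\T
\]
has the law of $G$ conditioned on $\cE_{\mathbf1}$. Changing the signs of rows preserves $Z$ and the law of $G$, and permutes the events $\cE_\xi$ transitively. Hence
\[
2^mp\,\PP\big(Z(G_1)\le e^{9k}\big)=\sum_\xi\PP\big(\cE_\xi\cap\{Z(G)\le e^{9k}\}\big)\le e^{9k}.
\]
So it is likely that $Z(G_1)>\#\cN$. In that case some $\xi\notin\cN$ satisfies $\norm{G_1^\T z_\xi}\le\epsilon\sqrt k\norm z$.

We transfer this pattern back to $V$. With $Q:=\widehat z\widehat z^\T-\widehat g\widehat g^\T$,
\[
G^\T v_\xi=G_1^\T z_\xi-\ip{\widehat z,z_\xi}\zeta+G^\T Qz_\xi .
\]
We have $Q=P_EQP_E$. The norm of $Q$ is the sine of the angle between $g$ and $z$, which is at most $2\nu$ by \eqref{zg}. The squared Frobenius norm of $G^\T P_E$ has mean at most $2k$, so it is likely that $\norm{G^\T P_E}\le45\sqrt k$. Now \eqref{delta} gives
\begin{equation}\label{transfer}
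\delta_\xi\le\sqrt k\,\big(5\epsilon+180\,\nu\,\norm{P_Ez_\xi}/\sqrt m\big).
\end{equation}
We use this twice. First, $\norm{P_Ez_\xi}\le1.1\sqrt m$ gives $\xi\in\cM(q/\Lambda)$, so $\xi\in\cF$ by (b). The second term in parentheses in \eqref{transfer} is then at most $720Kq^{-1/8}/\Lambda\le\epsilon$. Hence $\xi\in\cM(6\epsilon)$.
\end{proof}

To pass from patterns to signals, put $x'_\xi:=(PB)^\dagger v_\xi$. Given $g$, the matrix $PB$ is Gaussian as a map from $\R^{d-1}$ to $g^\perp$, and its range is $V\cap g^\perp$. By Lemma \ref{le:gauss}(c), conditionally on $(g,V)$,
\begin{equation}\label{law}
\norm{x'_\xi}\quad\text{has the law of}\quad(\norm{v_\xi}^2-\delta_\xi^2)^{1/2}/\chi_{k+1}.
\end{equation}
By Lemma \ref{le:gauss}(b), it is likely that $\smin(PB)\gtrsim k/\sqrt m$. For every $x$ there is a pattern $\xi$ with $\norm{\abs{Ax}-y_+}=\norm{Ax-z_\xi}$, and this is at least $\norm{PBx'-v_\xi}$. Consequently,
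\begin{equation}\label{close}
\norm{\abs{Ax}-y_+}\le t\sqrt k\quad\Longrightarrow\quad\norm{x'-x'_\xi}\lesssim t\sqrt q\ \text{ for some }\xi\in\cM(t).
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:lower}(ii)]
Put $K:=24000e^9C_2$. For bounded $q$ the claim follows from (i), so let $q$ be large. Take $\norm{x_0}=\Lambda\nu/K$. After scaling the signal and the noise together, we have $r=1$ and $\nu=K/\Lambda$.

We first show that it is likely that
\begin{equation}\label{vlow}
\norm{v_\xi}\ge\norm\eta/3\qquad\text{for all }\xi .
\end{equation}
Let $\widetilde\eta:=\max\{\eta,-\abs g\}$. For $\beta\in\R$ we have $\norm{z_\xi-\beta g}\ge\norm{\widetilde\eta-t\abs g}$, where $t=\abs\beta-1$. If $t\le0$, this is at least $\norm{\eta_+}$. If $t>0$, it is at least $\norm{\eta_+-t\abs g}$. Since $\E\abs{g_i}<0.8$ and $m$ is large, it is likely that $\ip{\eta_+,\abs g}\le0.82\norm{\eta_+}\norm g$. Then $\norm{\eta_+-t\abs g}\ge\norm{\eta_+}/2$ for all $t$. As $\norm{\eta_+}\ge\norm\eta/\sqrt2$, \eqref{vlow} follows.

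Let $\cM:=\cM(2C_2/\Lambda)$. By \eqref{ball}, \eqref{vlow} and Lemma \ref{le:signs}(a), the expected sizes of $\cM\cap\cN$ and $\cM\cap\cF$ are at most
\[
(24e^9C_2/K)^k\le10^{-3}\qquad\text{and}\qquad(16C_2)^k,
\]
respectively. With Lemma \ref{le:signs}(b), we may therefore assume that $\cM\subset\cF$ and $\#\cM\le1000(16C_2)^k$. For $\xi\in\cM$ the numerator in \eqref{law} is at least $\sqrt m/3$. By the upper tail in \eqref{chi} and a union bound conditional on $(g,V)$, it is likely that $\norm{x'_\xi}\gtrsim\sqrt q$ for all $\xi\in\cM$.

By Lemmas \ref{le:neg} and \ref{le:signs}(c), every solution satisfies $\norm{\abs{A\hx}-y_+}\le2C_2\sqrt k/\Lambda$. So \eqref{close} gives
\[
\dist(\hx,x_0)\ge\norm{\hx'}\ge c\sqrt q-C\sqrt q/\Lambda\gtrsim\sqrt q=\frac{\Lambda\norm\eta}{K\sqrt k}.
\]
This dominates both terms in (ii), because $\abs{\bar\eta}\le\nu$. The excluded events have total probability less than $0.1$.
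\end{proof}

\subsection{Proof of Theorem \ref{th:snr}}
\begin{proof}
By Theorem \ref{th:upper} we may assume that $\eta\neq0$ and that $q$ is large. Scale so that $r=1$ and $\nu\le1/(K\Lambda)$, where $K$ is a large constant. Let $\cM:=\cM(2C_1\nu)$. By Lemma \ref{le:signs}(b), $\cM\subset\cN\cup\cF$. By \eqref{ball}, the expected size of $\cM\cap\cF$ is at most $(16C_1/K)^k$. The expected number of $\xi\in\cM\cap\cN$ with $\norm{v_\xi}>K\norm\eta$ is at most $(8e^9C_1/K)^k$.

We may thus assume that $\#\cM\le e^{9k}$ and that $\norm{v_\xi}\le K\norm\eta$ on $\cM$. By \eqref{law}, the small ball bound in \eqref{chi} and a union bound, it is likely that $\norm{x'_\xi}\lesssim\norm\eta/\sqrt k$ for all $\xi\in\cM$. By Lemma \ref{le:neg}, \eqref{true} and \eqref{close}, $\hx'$ lies within $C\nu\sqrt q=C\norm\eta/\sqrt k$ of one of these vectors. Since $d\asymp m$, the first part of \eqref{perp} completes the proof.
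\end{proof}

\subsection{Proof of Theorem \ref{th:worst}}
Any $x$ solves \eqref{LS} for the noise $\eta=D(x)$. Together with $\norm{D(\hx)}\le2\norm\eta$, this gives
\begin{equation}\label{Gamma}
\Gamma(A,x_0)\asymp\sup_{x\ne\pm x_0}\frac{\dist(x,x_0)}{\norm{\abs{Ax}-\abs{Ax_0}}}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:worst}(i)]
The upper bound is \eqref{adv}. For the lower bound take $r=1$. The choice $x=2x_0$ gives $\Gamma(A,x_0)\ge1/\norm g$, which suffices for bounded $q$.

For large $q$, apply Lemma \ref{le:signs} with $\eta=0$. Select $\xi\in\cM(C_2/\Lambda)\cap\cF$ as a function of $(g,V)$, and let $x:=A^\dagger z_\xi$. Then $x'=x'_\xi$, and by \eqref{law} it is likely that $\norm{x'}\gtrsim\sqrt q$. Moreover $\norm{\abs{Ax}-\abs{Ax_0}}\le\delta_\xi\le C_2\sqrt k/\Lambda$. Now use \eqref{Gamma}.
\end{proof}

Let $A_S$ consist of the rows of $A$ indexed by $S$. Since
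\[
\norm{\abs{Ax}-\abs{Ax_0}}^2=\min_S\big(\norm{A_S(x-x_0)}^2+\norm{A_{S^c}(x+x_0)}^2\big),
\]
\eqref{Gamma} gives, as in \cite{BW},
\[
\Gamma(A)\asymp1/\alpha,\qquad\alpha^2:=\min_S\big(\smin(A_S)^2+\smin(A_{S^c})^2\big).
\]
Put $N:=\binom{2d-2}{d-1}$, and let $H$ consist of the last $\ell$ rows of $A$. For each of the $N$ sets $S\subset\{1,\dots,2d-2\}$ of size $d-1$, let $u_S$ be a unit vector with $A_Su_S=0$.

\begin{lemma}\label{le:second}
Let $\epsilon:=C_3N^{-1/\ell}$, where $C_3$ is a large absolute constant. Let $Z$ count the events $\cE_S:=\{\norm{Hu_S}\le\epsilon\sqrt\ell\}$ that occur. If $d/\ell$ is sufficiently large, then $Z\ge\E Z/2$ with probability at least $0.99$.
\end{lemma}
\begin{proof}
Since $N\ge2^{d-1}$, we have $\epsilon\le2C_32^{-d/\ell}$. By \eqref{chi}, $p:=\PP(\cE_S)$ satisfies $p\le(2\epsilon)^\ell$ and $\E Z=Np\ge(cC_3)^\ell$.

Given $S$, there are $\binom{d-1}j^2$ sets $S'$ with $\#(S\setminus S')=j$. Let $j\ge1$ and condition on the common rows. Then $u_S$ and $u_{S'}$ span independent uniform lines in a space of dimension $j+1$, as observed in \cite{Shmalo}. Their angle $\theta$ has density proportional to $\sin^{j-1}\theta$. Given the normals and $Hu_S$, the vector $Hu_{S'}$ is Gaussian with covariance $(\sin^2\theta)I_\ell$. A ball has the largest Gaussian measure when it is centered at the mean, so
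\[
\PP(\cE_{S'}\mid\cE_S)\le\PP(\chi_\ell\sin\theta\le\epsilon\sqrt\ell)\le\E\min\{1,\,p\sin^{-\ell}\theta\}.
\]
For $0\le a<j$ we have $\E\sin^{-a}\theta=W_{j-1-a}/W_{j-1}$, where $W_b:=\int_0^\pi\sin^b\phi\,d\phi$. Wallis' inequalities state that $2\pi/(b+1)\le W_b^2\le2\pi/b$ for $b>0$.

If $j\ge4\ell$, it follows that
\[
\PP(\cE_{S'}\mid\cE_S)\le p\sqrt{j/(j-1-\ell)}\le p(1+2\ell/j).
\]
By Chebyshev's inequality, $j\ge d/4$ for all but a fraction $O(1/d)$ of the sets $S'$. These terms therefore sum to at most $(1+C\ell/d)Np$.

If $1\le j<4\ell$, then $\min\{1,p\sin^{-\ell}\theta\}\le(2\epsilon/\sin\theta)^{j/4}$ and $\E\sin^{-j/4}\theta\le C$. Together with $S'=S$, these terms sum to at most
\[
C\sum_{j\ge0}\binom{d-1}j^2(2\epsilon)^{j/4}\le C\big(1+(2\epsilon)^{1/8}\big)^{2d}\le Ce^\ell
\]
once $d/\ell$ is large. Hence
\[
\frac{\operatorname{Var}Z}{(\E Z)^2}\le\frac{C\ell}d+C\Big(\frac e{cC_3}\Big)^\ell .
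\]
Choose $C_3$ and then $d/\ell$ large, and apply Chebyshev's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:worst}(ii)]
We must show that $\alpha\asymp N^{-1/\ell}\ell/\sqrt m$.

For the lower bound, it is enough to consider sets with $\#S=d-1+j$, $0\le j\le\ell$. Indeed, enlarging the smaller side of a partition to $d-1$ rows does not increase the sum defining $\alpha$. By Vandermonde's identity there are at most $(\ell+1)2^\ell N\le4^\ell N$ such sets. The matrices $A_S$ and $A_{S^c}$ are independent. By Lemma \ref{le:gauss}(b), with $0^0=1$,
\[
\PP\big(\smin(A_S)\le t,\ \smin(A_{S^c})\le t\big)\le\frac{(et\sqrt m)^\ell}{j^j(\ell-j)^{\ell-j}}\le\Big(\frac{2et\sqrt m}\ell\Big)^\ell .
\]
Thus $\alpha\ge N^{-1/\ell}\ell/(80e\sqrt m)$ with probability at least $1-10^{-\ell}$.

For the upper bound, if $d/\ell$ is bounded then $N^{1/\ell}\asymp1$ and $\ell\asymp m$, and $\alpha\le\norm{Ae_1}$ suffices. So let $d/\ell$ be large. For $S$ as in Lemma \ref{le:second}, let $T$ be the union of $S$ with the last $\ell$ indices, and put $b:=Hu_S$. Since $\#T^c=d-1$, and $\norm{u_S+v}\ge1$ for $v\perp u_S$,
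\[
\alpha^2\le\smin(A_T)^2\le Y_S:=\min_{v\perp u_S}\big(\norm{A_Sv}^2+\norm{b+Hv}^2\big).
\]
In an orthonormal basis of $u_S^\perp$, the restriction of $H$ is a Gaussian matrix independent of $A_S$ and $b$. Also, $b$ is independent of $A_S$. By rotation invariance, the conditional law of $Y_S$ depends on $A_S$ only through its nonzero singular values. We may therefore replace the restriction of $A_S$ to $u_S^\perp$ by the $d\times(d-1)$ Gaussian matrix $A_S^\T$. Then $Y_S$ becomes the squared distance from $(0,b)$ to a uniform $(d-1)$-dimensional subspace of $\R^{d+\ell}$. Hence
\[
\E(Y_S\mid b)=\frac{\ell+1}{d+\ell}\norm b^2,\qquad\E(Y_S\mid\cE_S)\le\frac{2\epsilon^2\ell^2}d .
\]

The expected number of sets $S$ for which $\cE_S$ occurs and $Y_S>2000\epsilon^2\ell^2/d$ is thus at most $\E Z/1000$. With probability at least $0.99$ there are fewer than $\E Z/2$ of them. By Lemma \ref{le:second}, with probability at least $0.98$ some $S$ satisfies $Y_S\le2000\epsilon^2\ell^2/d$. Since $d\asymp m$, this gives $\alpha\lesssim N^{-1/\ell}\ell/\sqrt m$.
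\end{proof}

\subsection{Proof of Theorem \ref{th:sparse}}
We need a form of Lemma \ref{le:mult} adapted to sparsity.

\begin{lemma}\label{le:peel}
Fix $x_0$, $\eta$ and $\tau>0$. With probability at least $1-d^{-2}$, every $h\in\F^d$ with $\norm h>\tau$ satisfies
\[
\abs{\ip{\eta,D(x_0+h)}}\le m\abs{\bar\eta}\norm h+C\norm\eta\norm h\Big(\omega\big(\norm h_1/\norm h\big)+\sqrt{\norm h/\tau}\Big).
\]
\end{lemma}
\begin{proof}
The mean of $\ip{\eta,D(x_0+h)}$ has modulus at most $m\abs{\bar\eta}\norm h$. Since the modulus is $1$-Lipschitz, the centered process satisfies the hypothesis of Lemma \ref{le:chain} with $M=C\norm\eta$. Apply that lemma with $u^2=4\log d+j$ to
\[
T_{ij}:=\{h:\norm h\le2^j\tau,\ \norm h_1\le2^{i+j}\tau\},\qquad1\le i\le d,\quad j\ge1 .
\]
The failure probabilities sum to at most $d^{-2}$. Given $h$, choose $i,j$ with $2^{i-1}\le\norm h_1/\norm h<2^i$ and $2^{j-1}\tau<\norm h\le2^j\tau$. Then $h\in T_{ij}$, and
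\[
w(T_{ij})\le4\norm h\,\omega(\norm h_1/\norm h),\qquad j\le\norm h/\tau .
\]
The term $\sqrt{\log d}$ is absorbed by \eqref{omega}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sparse}]
Take $\hx$ aligned, and put $h:=\hx-x_0$ and $D:=D(\hx)$. Splitting $h$ along the support of $x_0$ gives
\begin{equation}\label{l1}
\norm{x_0}_1-\norm\hx_1\le2\sqrt s\norm h-\norm h_1 .
\end{equation}

(i) By \eqref{l1}, $\norm h_1\le2\sqrt s\norm h$. Lemma \ref{le:lip}(b) and \eqref{basic} give $cm\norm h^2\le2\ip{\eta,D}$, which settles the case $\eta=0$. Otherwise apply Lemma \ref{le:peel} with $\tau:=\norm\eta\sqrt{s\log(ed/s)}/m$. Either $\norm h\le\tau$, or $\norm h\lesssim\abs{\bar\eta}+\tau+\sqrt{\tau\norm h}$. In both cases $\norm h\lesssim\abs{\bar\eta}+\tau$.

(ii) Let $\lambda\ge K\norm\eta\sqrt{\log d}$, where $K$ is a large constant. Put $\tau:=\lambda/m$. We may assume that $\norm h>\tau$. Optimality, \eqref{basic} and \eqref{l1} give
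\begin{equation}\label{pen1}
\norm D^2+\lambda\norm h_1\le2\ip{\eta,D}+2\lambda\sqrt s\norm h .
\end{equation}
By \eqref{omega}, the term containing $\omega$ in Lemma \ref{le:peel} is at most $\lambda\norm h_1/4$. Hence
\begin{equation}\label{pen2}
\norm D^2+\frac\lambda2\norm h_1\le\Big(2\lambda\sqrt s+2m\abs{\bar\eta}+C\norm\eta\sqrt{\norm h/\tau}\Big)\norm h .
\end{equation}
We claim that
\[
\norm h_1\le b\norm h,\qquad b:=4\sqrt s+C\sqrt m\norm\eta/\lambda .
\]
Suppose that $\norm h_1>4\sqrt s\norm h$. Then \eqref{pen1} gives $\lambda\norm h_1/2\le2\ip{\eta,D}-\norm D^2\le\norm\eta^2$. So $\norm h/\tau\le2m\norm\eta^2/\lambda^2\le m$. The claim now follows from \eqref{pen2} and $m\abs{\bar\eta}\le\sqrt m\norm\eta$.

By \eqref{omega}, $\omega(b)\lesssim\sqrt{s\log(ed/s)}+\sqrt m/K$. Thus Lemma \ref{le:lip}(b) applies and gives $\norm D^2\ge cm\norm h^2$. Inserting this in \eqref{pen2} and using $\norm\eta\le\lambda$, we obtain
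\[
\norm h\lesssim\frac{\lambda\sqrt s}m+\abs{\bar\eta}+\sqrt{\tau\norm h}.
\]
Since $\tau\le\lambda\sqrt s/m$, this proves (ii).
\end{proof}

\section{Discussion}
For real Gaussian measurements, the error of nonlinear least squares is governed by the mean of the noise, the error of linear least squares, and the factor $2^{m/(m-d)}$ caused by wrong sign patterns. Two questions are not settled here. First, when $m-d=o(d)$, Theorem \ref{th:lower}(ii) does not determine the error for noise that is mostly negative. Second, our complex results require $m\gtrsim d$, although $2d$ generic measurements determine almost every complex signal and fewer do not \cite{Xu}. Near that threshold the finite set of sign patterns is replaced by a torus of phases, and the counting arguments above do not apply.

\begin{thebibliography}{99}

\bibitem{AC}
D.~Achlioptas and A.~Coja-Oghlan.
Algorithmic barriers from phase transitions.
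In {\em Proc. 49th IEEE FOCS}, pages 793--802, 2008.

\bibitem{BCE}
R.~Balan, P.~Casazza, and D.~Edidin.
On signal reconstruction without phase.
{\em Appl. Comput. Harmon. Anal.}, 20:345--356, 2006.

\bibitem{BW}
R.~Balan and Y.~Wang.
Invertibility and robustness of phaseless reconstruction.
{\em Appl. Comput. Harmon. Anal.}, 38:469--488, 2015.

\bibitem{BCMN}
A.~S. Bandeira, J.~Cahill, D.~G. Mixon, and A.~A. Nelson.
Saving phase: injectivity and stability for phase retrieval.
{\em Appl. Comput. Harmon. Anal.}, 37:106--125, 2014.

\bibitem{CD}
Z.~Chen and J.~J. Dongarra.
Condition numbers of Gaussian random matrices.
{\em SIAM J. Matrix Anal. Appl.}, 27:603--620, 2005.

\bibitem{DS}
K.~R. Davidson and S.~J. Szarek.
Local operator theory, random matrices and Banach spaces.
In {\em Handbook of the Geometry of Banach Spaces}, Vol.~I, pages 317--366, 2001.

\bibitem{Fienup}
J.~R. Fienup.
Phase retrieval algorithms: a comparison.
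{\em Appl. Opt.}, 21:2758--2769, 1982.

\bibitem{GS}
R.~W. Gerchberg and W.~O. Saxton.
A practical algorithm for the determination of phase from image and diffraction plane pictures.
{\em Optik}, 35:237--246, 1972.

\bibitem{Hag}
C.~E. H\"aggblom.
Gaussian critical-threshold instability in real phase retrieval.
arXiv:2609.28198, 2026.

\bibitem{HMT}
N.~Halko, P.-G. Martinsson, and J.~A. Tropp.
Finding structure with randomness: probabilistic algorithms for constructing approximate matrix decompositions.
{\em SIAM Rev.}, 53:217--288, 2011.

\bibitem{HLN}
G.~Huang, S.~Li, and D.~Needell.
Stable phase retrieval: optimal rates in Poisson and heavy-tailed models.
arXiv:2510.00551, 2025.

\bibitem{HX}
M.~Huang and Z.~Xu.
The estimation performance of nonlinear least squares for phase retrieval.
arXiv:1904.09711, 2019.

\bibitem{KKLO}
N.~Karmarkar, R.~M. Karp, G.~S. Lueker, and A.~M. Odlyzko.
Probabilistic analysis of optimum partitioning.
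{\em J. Appl. Probab.}, 23:626--645, 1986.

\bibitem{LM}
G.~Lecu\'e and S.~Mendelson.
Minimax rate of convergence and the performance of ERM in phase recovery.
arXiv:1311.5024, 2013.

\bibitem{Mui}
R.~J. Muirhead.
{\em Aspects of Multivariate Statistical Theory}.
Wiley, 1982.

\bibitem{Shmalo}
Y.~Shmalo.
Extreme least singular values of Gaussian row submatrices and a phase retrieval stability problem.
arXiv:2607.06249, 2026.

\bibitem{SZB}
M.~J. Song, I.~Zadik, and J.~Bruna.
On the cryptographic hardness of learning single periodic neurons.
arXiv:2106.10744, 2021.

\bibitem{TMR}
P.~Turner, R.~Meka, and P.~Rigollet.
Balancing Gaussian vectors in high dimension.
arXiv:1910.13972, 2019.

\bibitem{Ver}
R.~Vershynin.
{\em High-Dimensional Probability}.
Cambridge University Press, 2018.

\bibitem{VX}
V.~Voroninski and Z.~Xu.
A strong restricted isometry property, with an application to phaseless compressed sensing.
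{\em Appl. Comput. Harmon. Anal.}, 40:386--395, 2016.

\bibitem{TAF}
G.~Wang, G.~B. Giannakis, and Y.~C. Eldar.
Solving systems of random quadratic equations via truncated amplitude flow.
{\em IEEE Trans. Inform. Theory}, 64:773--794, 2018.

\bibitem{WHY}
S.~Wen, C.~E. H\"aggblom, and X.~Yang.
Universality of smallest singular values of random row submatrices and phase retrieval problems.
arXiv:2611.06736, 2026.

\bibitem{XX}
Y.~Xia and Z.~Xu.
The performance of the amplitude-based model for complex phase retrieval.
arXiv:2204.05492, 2022.

\bibitem{Xu}
Z.~Xu.
The minimum number of measurements for almost-everywhere complex phase retrieval.
arXiv:2608.15003, 2026.

\bibitem{RWF}
H.~Zhang and Y.~Liang.
Reshaped Wirtinger flow for solving quadratic system of equations.
In {\em Advances in Neural Information Processing Systems}, pages 2622--2630, 2016.

\bibitem{ZS}
Y.~Zhong and Y.~Shen.
Stability of constrained optimization models for structured signal recovery.
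arXiv:2601.04849, 2026.

\end{thebibliography}
\end{document}
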